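\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Curved folding along infinitely many foldlines]{Curved folding along infinitely many foldlines: Convex pleats exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isometric folds of a planar domain along prescribed nested convex curves. We prove that a convex disc can be folded along infinitely many such curves shrinking to a point, without self-intersections and by a continuous motion from the flat state. The foldlines may be taken from any smooth nested family of positively curved closed curves which is homothetic near that point, provided that the gaps are small and vary slowly. This yields embedded folds along infinitely many uniformly rescaled copies of any such curve, and it proves, for finely spaced patterns, the conjecture of Demaine, Demaine, Hart, Price and Tachi on concentric convex creases. All ridges are found at once, starting from two heat equations that run in opposite directions. For uniformly rescaled foldlines escaping to infinity we show that proper folds always exist, but that they intersect themselves unless the total curvature of the ridges tends to infinity.
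\end{abstract}

\maketitle

\section{Introduction}

A ring of paper creased along concentric circles, alternately up and down, springs into a saddle. The model goes back to the classes of Josef Albers at the Bauhaus, and it is a delicate question whether such a shape can be an exact isometric image of the flat sheet. A single curved crease is well understood \cite{huffman,more,lens}, but consecutive creases have to share their rulings, and this can be fatal. Demaine, Demaine, Hart, Price and Tachi \cite{nonexistence} proved that the model with concentric squares does not exist. They conjectured that the circular one does, and that the same holds for concentric series of smooth convex curves.

Dias and Santangelo \cite{dias} derived a recursion from one crease to the next, its formal continuum limit, and numerical evidence for the conjecture. Alese \cite{alese} constructed folds along two and three concentric circles. He also proved that a fold along one curve propagates to $N$ rescaled copies of it, if their spacing is small in terms of $N$. He showed that this process cannot be controlled by finitely many derivatives, and asked for an existence proof that works for infinitely many uniformly rescaled foldlines. Patterns whose rulings are prescribed as well are treated in \cite{conic,mundilova}.

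We address both problems. Theorem \ref{main} states that a convex disc, with no hole, folds along infinitely many nested convex curves accumulating at a point. The fold is embedded and is reached from the flat state by a continuous motion. The curves need not be symmetric, and away from the point they need not be similar to each other. In particular, every smooth closed curve of positive curvature has embedded pleats with infinitely many geometrically spaced copies. It also has embedded pleats with any finite number of equally spaced copies, where the spacing does not depend on their number. The fold angles we reach are small, but on the outermost crease they stay bounded below however fine the pattern is.

If infinitely many copies escape to infinity, the situation is different. Theorem \ref{unbounded} shows that a proper fold exists for every curve and every spacing, which answers Alese's question in his own setting, where self-intersections are allowed. For uniformly rescaled patterns it also shows that self-intersections cannot be avoided as long as the fold angles stay away from $\pi$.

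The idea is to give up prescribing a first ridge. For small gaps and small angles, the squared fold angle obeys a heat equation running outwards, and the torsion obeys one running inwards. Propagation is therefore an ill-posed Cauchy problem, while a suitable boundary value problem is stable. We select a solution that decays towards the centre, and this decay forces all ridges to close up.

In \S\ref{rulings} we write down the equations of a fold and prove a monotonicity formula. The main theorem is stated in \S\ref{statement} and reduced to an equation for the rulings. The limit of this equation is solved in \S\ref{limit}, and the proof is completed in \S\ref{back}. Unbounded patterns are the subject of \S\ref{outwards}. The appendix contains the estimate of a Taylor remainder.

\section{Convex foldlines and their rulings}\label{rulings}

We identify $\R^2$ with the horizontal plane of $\R^3$ and set $e=(\cos\theta,\sin\theta,0)$, $u=e'$, $e_3=e\times u$. A prime denotes $\partial_\theta$. Functions of $\theta$ are $2\pi$-periodic unless stated otherwise, $\mean{z}$ is the mean of $z$, $\|z\|$ is its $L^2$ norm, and $H^k$ is the Sobolev space on the circle.

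A smooth family of closed convex curves is described by its support function $p(\theta,t)$, the curves being $x(\theta,t)=pe+p'u$. We always assume that they are positively curved and strictly nested, that is
\[
\rho:=p+p''>0,\qquad v:=\partial_tp>0,
\]
and we put $a=v/\rho$, $b=v'/\rho$. Note that $x'=\rho u$ and $\partial_tx=ve+v'u$. A \emph{nest} is such a family, defined for $t\le0$, with $p=e^tp_0(\theta)$ for all $t$ below some $t_*<0$. Its curves fill a convex disc punctured at the origin. The letters $c,C$ denote positive constants depending only on the family.

An increasing sequence $t_j$, with \emph{gaps} $h_j=t_{j+1}-t_j$, selects the curves $\bg_j=x(\cdot,t_j)$. The $j$-th \emph{strip} is the closed region between $\bg_j$ and $\bg_{j+1}$. A curve shared by two strips is a \emph{foldline}. A \emph{proper fold} is a continuous map of the union of the strips to $\R^3$ which is a smooth isometric immersion on each strip, and whose two unit normals along each foldline $\bg_j$ form an angle $2\alpha_j(\theta)\in(0,\pi)$, the \emph{fold angle}. The image of a foldline is a \emph{ridge}. The fold is \emph{embedded} if it is injective.

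Given a function $y_j$, the \emph{slope}, the half-line from $\bg_j(\theta)$ in the direction $e+y_ju$ meets $\bg_{j+1}$ transversally at a single point $\bg_{j+1}(\varphi_j(\theta))$, with $|\varphi_j-\theta|<\pi$. We call this segment a \emph{ruling}, and we call $y_j$ \emph{admissible} if $\varphi_j'>0$. The slope $y^-_{j+1}$ of the ruling at its outer end, and a factor $K_j$, are given by
\begin{equation}\label{defK}
y_{j+1}^-\circ\varphi_j=\tan(\arctan y_j+\theta-\varphi_j),\qquad
K_j=\frac{\varphi_j'}{\cos(\varphi_j-\theta)+y_j\sin(\varphi_j-\theta)}.
\end{equation}
If $\Delta=\bg_{j+1}(\varphi_j(\theta))-\bg_j(\theta)$, then also $K_j=\varphi_j'\,(\Delta\cdot e(\theta))/(\Delta\cdot e(\varphi_j))$. The equations of a fold are
\begin{align}
(\log\sin\alpha_j)'&=-\tfrac12(y_j+y_j^-),\label{crease}\\
\tan\alpha_j&=K_j\,\tan\alpha_{j+1}\circ\varphi_j.\label{strip}
\end{align}
They are known, see \cite{more,conic} and \cite[\S2.2]{mundilova}. We include a derivation because we need the rigid motions that appear in it.

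\begin{prop}\label{dictionary}
\emph{(i)} Let the pattern be infinite towards the inside. Suppose that smooth admissible slopes $y_j$ and smooth functions $\alpha_j$ with values in $(0,\pi/2)$ satisfy \eqref{crease} on each foldline and \eqref{strip} on each strip between two foldlines. Then the universal cover of the union of the strips has a proper fold with these rulings and angles, alternately mountain and valley.

\emph{(ii)} On the strips between two foldlines, every proper fold is of this form up to congruence.
\end{prop}

\begin{proof}
The map $(\theta,s)\mapsto\bg_j(\theta)+s\Delta(\theta)$ has a Jacobian which is affine in $s$, and for an admissible slope it has the same strict sign at $s=0$ and $s=1$. Hence the rulings foliate the strip. Let $G_j(\theta)$, $\theta\in\R$, be a path of rigid motions such that $G_j^{-1}G_j'$ is the infinitesimal rotation about the ruling with angular velocity
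\[
\omega_j=(-1)^j\tan\alpha_j\,(e+y_ju).
\]
Put $f(x)=G_j(\theta)x$ for $x$ on the ruling $\theta$. As $G_j'(\theta)x=0$ for these $x$, the differential of $f$ is the linear part of $G_j(\theta)$, so $f$ is an isometric immersion.

Consider two paths of rigid motions related by $G^+=G^-Q$, where $Q(\theta)$ is the rotation by an angle $\vartheta(\theta)$ about the tangent line at $\bg_j(\theta)$. If the velocity of one vanishes at $\bg_j(\theta)$, so does that of the other. Their angular velocities satisfy
\[
\omega^++e_3=Q^{-1}(\omega^-+e_3)+\vartheta'u,
\]
where $Q$ acts through its linear part. For horizontal $\omega^\pm$ and $0<|\vartheta|<\pi$, this says precisely that
\begin{equation}\label{glue}
\omega^\pm=\mp\tan(\vartheta/2)\,(e+y^\pm u)\quad\text{with}\quad -\tan(\vartheta/2)\,(y^++y^-)=\vartheta'.
\end{equation}
Let $Q_j$ be the rotation with $\vartheta=-2(-1)^j\alpha_j$. By \eqref{strip}, the path $G_{j-1}\circ\varphi_{j-1}^{-1}$ has angular velocity $-(-1)^j\tan\alpha_j\,(e+y_j^-u)$. By \eqref{crease} and \eqref{glue}, we can therefore choose the paths so that
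\begin{equation}\label{chain}
G_j=(G_{j-1}\circ\varphi_{j-1}^{-1})\,Q_j .
\end{equation}
This proves (i).

For (ii), let $G^\pm(\theta)$ be the rigid motions which agree with the fold to first order at $\bg_j(\theta)$, from outside and from inside. Their angular velocities are horizontal, since geodesic curvature is preserved. So \eqref{glue} holds, which gives \eqref{crease}. It also shows that the points of the foldline are parabolic on both sides, with transversal rulings. The ruling through a parabolic point continues to the boundary of the strip with constant tangent plane \cite[Chap.~5]{spivak}. By convexity, a ruling leaving $\bg_j$ outwards ends on $\bg_{j+1}$. Thus $G_j^+=G^-_{j+1}\circ\varphi_j$. Differentiating, we get $\varphi_j'\ne0$, hence $\varphi_j'>0$ as $\varphi_j$ has degree one. The same identity gives \eqref{strip} and the alternation of signs.
\end{proof}

For rescaled copies of one curve there is a monotone quantity.

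\begin{lemma}\label{monotone}
Let $\bg$ have support function $p_0$, let $\bg_i=e^{t_i}\bg$ for $i=j,j+1$, and assume \eqref{strip}. Then $M_i:=\oint p_0^{-1}\tan\alpha_i\,d\theta$ satisfies
\[
M_{j+1}-M_j\ \ge\ \frac{c}{h_j}\oint\tan\alpha_{j+1}(\tilde\theta)\,|\tilde\theta-\varphi_j^{-1}(\tilde\theta)|^2\,d\tilde\theta .
\]
\end{lemma}

\begin{proof}
Write $\tilde\theta=\varphi_j(\theta)$. We have $\bg(\theta)\cdot e(\tilde\theta)\le p_0(\tilde\theta)$ and, the curvature being positive, $\bg(\tilde\theta)\cdot e(\theta)\le(1-c|\tilde\theta-\theta|^2)p_0(\theta)$. Therefore
\begin{equation}\label{widths}
\frac{\Delta\cdot e(\tilde\theta)}{p_0(\tilde\theta)}\ge e^{t_{j+1}}-e^{t_j},\qquad
\frac{\Delta\cdot e(\theta)}{p_0(\theta)}\le e^{t_{j+1}}-e^{t_j}-c\,e^{t_{j+1}}|\tilde\theta-\theta|^2 .
\end{equation}
Inserting \eqref{strip} in $M_j$ and changing variable, we obtain
\[
M_j\le\oint\frac{\tan\alpha_{j+1}(\tilde\theta)}{p_0(\tilde\theta)}\Big(1-\frac{c|\tilde\theta-\theta|^2}{1-e^{-h_j}}\Big)d\tilde\theta ,
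\]
and $1-e^{-h_j}\le h_j$.
\end{proof}

\section{Folding along infinitely many foldlines}\label{statement}

\begin{theorem}\label{main}
For every nest there are constants $\delta,\eps_0,c,C>0$ with the following property. Let $\dots<t_{-1}<t_0<t_1=0$ be any sequence tending to $-\infty$ with
\[
h_j\le\delta,\qquad |h_{j-1}/h_j-1|\le\delta\qquad(j\le0),
\]
and let $\Omega$ be the closed convex disc bounded by $\bg_1$. Then there is a continuous family of injective maps $f_\eps:\Omega\to\R^3$, $0\le\eps\le\eps_0$, such that $f_0$ is the inclusion and, for $\eps>0$, the restriction of $f_\eps$ to $\Omega\setminus\{0\}$ is a proper fold along all the curves $\bg_j$, $j\le0$. Mountains and valleys alternate, and
\[
c\,\eps\,e^{Ct_j}\le\alpha_j\le C\eps\,e^{ct_j}.
\]
\end{theorem}

\begin{cor}\label{patterns}
Let $\bg$ be a smooth closed convex curve of positive curvature, with the origin at any interior point. There is $s_0>0$ such that for $0<s<s_0$ the following patterns have embedded proper folds, reached continuously from the flat state:
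\begin{enumerate}
\item the disc bounded by $\bg$, with the infinitely many foldlines $(1+s)^{-j}\bg$, $j\ge1$;
\item for every $N$, the annulus between $(1-s)\bg$ and $(1+Ns)\bg$, with the foldlines $(1+(j-1)s)\bg$, $1\le j\le N$.
\end{enumerate}
The same holds for any family $x(\cdot,t)$, $-1\le t\le0$, with $\rho,v>0$ and the foldlines $x(\cdot,-j/N)$, $0<j<N$, for all sufficiently large $N$.
\end{cor}

\begin{proof}
For (1) and (2) use the nest $p=e^tp_0$. In (2) the gaps are at most $2s$, and their ratios lie in $[1,1+2s]$. Rescale the pattern, continue it inwards with a constant gap, and restrict the fold.

For the last claim, extend $p$ slightly below $t=-1$ and put the origin inside all the curves. Let $\chi(t)$ be a nondecreasing cutoff which equals $1$ for $t\ge-1$ and vanishes before the extension ends. For small $s>0$, the function $\chi p+(1-\chi)se^t$ defines a nest.
\end{proof}

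We now fix the nest and the sequence, and reduce the theorem to one equation for the slopes. Whenever needed, $\delta$ is assumed to be small. For a sequence of functions $z=(z_j)$ and $k\ge0$ we set
\[
|z|_k=\sup_{n\ge0}\ e^{-kn}\Big(\sum_{-n-1<t_j\le-n}h_j\|z_j\|^2\Big)^{1/2},\qquad
[z]_k=\sup_j\ e^{kt_j}\|z_j\|_{H^1}.
\]
Only $k=0$ and $k=\kappa$ will be used, where $\kappa\in(0,1]$ depends on the nest and is fixed in Lemma \ref{continuum}. A sequence $y=(y_j)_{j\le0}$ in $H^2$ is \emph{tame} if $[y]_0\le C_0$ and $|y''|_0\le C_0$. The constant $C_0$ depends on the nest and is fixed in \S\ref{back}. A tame sequence is uniformly bounded and satisfies $h_j\|y_j'\|_\infty\le C\delta^{1/2}$.

Apply the implicit function theorem to
\[
h^{-1}\big(x(\theta+h\Phi,t+h)-x(\theta,t)\big)\cdot(u-ye)=0.
\]
It gives a smooth solution $\Phi(\theta,t,y,h)$, which at $h=0$ equals
\[
W(y):=ay-b .
\]
For bounded $y$ all derivatives of $\Phi$ are bounded uniformly in $t$, because the nest is scale invariant below $t_*$. We have $\varphi_j=\theta+h_j\Phi_j$ with $\Phi_j=\Phi(\theta,t_j,y_j,h_j)$. In particular, tame slopes are admissible and $\varphi_j',K_j=1+O(\delta^{1/2})$.

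For a tame $y$ put $\sigma_j=\frac12(y_j+y_j^-)$ and $J_j=\mean{\sigma_j}$, and let $\eta_j$ be the function of mean zero with $\eta_j'=J_j-\sigma_j$. Let $\eps_*$ be small and $0<\eps\le\eps_*$. Starting from $\ell_0=\log\eps$, we define for $j=-1,-2,\dots$
\begin{gather*}
S_j=\min(e^{\ell_{j+1}},\eps_*)\,e^{\eta_{j+1}\circ\varphi_j},\qquad
U_j=\log K_j-\tfrac12\log\big(1+S_j^2(K_j^2-1)\big),\\
\ell_j=\ell_{j+1}+\mean{\eta_{j+1}\circ\varphi_j+U_j}.
\end{gather*}
With a parameter $\Lambda\ge1$, $\Lambda\delta<1$, the equation to be solved is
\begin{equation}\label{master}
\varphi_j'\,\sigma_{j+1}\circ\varphi_j-\sigma_j-U_j'+\Lambda h_jJ_j=0\qquad(j\le-1).
\end{equation}

\begin{lemma}\label{meaning}
Let $y$ be a tame solution of \eqref{master}. Then all $J_j$ vanish. If $e^{\ell_i}\le\eps_*$ for all $i>j$, then the angles defined by $\sin\alpha_i=e^{\ell_i+\eta_i}$ satisfy \eqref{crease} for $j\le i\le0$ and \eqref{strip} for $j\le i\le-1$. If $y_0$ is smooth, so are all $y_j$.
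\end{lemma}

\begin{proof}
The mean of \eqref{master} is $J_{j+1}=(1-\Lambda h_j)J_j$. Since the $J_j$ are bounded and $\sum h_j=\infty$, they all vanish. Hence $\eta_i'=-\sigma_i$, which is \eqref{crease}, and \eqref{master} integrates to
\[
\ell_i+\eta_i=\ell_{i+1}+\eta_{i+1}\circ\varphi_i+U_i.
\]
When $S_i=\sin\alpha_{i+1}\circ\varphi_i$, this reads $\sin^2\alpha_i=K_i^2S_i^2/(1-S_i^2+K_i^2S_i^2)$, which is \eqref{strip}.

The only second derivative in \eqref{master} is $y_j''$. Its coefficient is
\[
-\frac{h_j\,\partial_y\Phi\,(1-S_j^2)}{\varphi_j'\,(1+S_j^2(K_j^2-1))}\neq0.
\]
So if all $y_i$ are $C^k$, with $k\ge1$, then all $y_j$ with $j\le-1$ are $C^{k+1}$.
\end{proof}

To expand \eqref{master}, we put $Dy_j=(y_{j+1}-y_{j-1})/(2h_j)$ and
\begin{gather*}
\Theta(y)=W(y)(1+y^2+y'),\qquad \Gamma(y)=W(y)'-yW(y),\\
\begin{aligned}
N(z,y,\tilde z)={}&\tfrac12\big[W(y)(\tilde z'-1-y^2)+W(y)'(y+\tilde z)+\Theta(z)\big]\\
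&+(yW(y))'-(a'y-b')'.
\end{aligned}
\end{gather*}
We write $a_j$ for $a(\cdot,t_j)$, and $N_j(y)$ for $N(y_{j-1},y_j,y_{j+1})$ with coefficients taken at $t_j$. The expression $N$ is a polynomial in its arguments and is affine in their first derivatives. It is therefore a smooth map $(H^1)^3\to L^2$, with derivatives bounded on bounded sets.

\begin{lemma}\label{expansion}
For a tame $y$ we have $|\ell_{j+1}-\ell_j|\le Ch_j$, and the left-hand side of \eqref{master}, divided by $h_j$, equals
\[
Dy_j-(a_jy_j')'+N_j(y)+\tfrac\Lambda2\mean{y_j+y_{j-1}}+\mathcal R_j(y,\eps).
\]
With $\beta=\Lambda\delta^{1/2}+\eps_*^2$, the remainder satisfies $|\mathcal R|_0\le C\beta$ and, for tame $y,\tilde y$,
\[
|\mathcal R(y,\eps)-\mathcal R(\tilde y,\tilde\eps)|_\kappa\le C\beta\big(|y''-\tilde y''|_\kappa+[y-\tilde y]_\kappa+|\log(\eps/\tilde\eps)|\big).
\]
\end{lemma}

The proof is given in the appendix.

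\section{The limit of vanishing gaps}\label{limit}

The quotient $Dy_j$ compares strips of the same parity. We therefore look for slopes close to $Y^+(\cdot,t_j)$ on the even strips and to $Y^-(\cdot,t_j)$ on the odd ones. This leads to the system
\begin{equation}\label{limiteq}
\partial_tY^\mp-(a\,(Y^\pm)')'+N(Y^\mp,Y^\pm,Y^\mp)=g^\pm ,
\end{equation}
in which we allow a forcing $g^\pm$. Without forcing, it is a small-angle counterpart of the formal limit in \cite{dias}. A change of unknowns makes it triangular.

\begin{lemma}\label{triangular}
Let $Y^\pm=-B'/(2B)\pm\tau/\sqrt B$ with $B>0$, and suppose that for some function $m(t)$
\begin{equation}\label{heat}
\begin{aligned}
\partial_t\tau+(a\tau)''+a\tau&=(g_1-m)\tau+g_2\sqrt B,\\
\partial_tB-(aB'+2bB)'&=2a\tau^2+2(g_1-m)B .
\end{aligned}
\end{equation}
Then \eqref{limiteq} holds with $g^\pm=-g_1'\mp g_2$.
\end{lemma}

\begin{proof}
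Write $Y^\pm=P\pm T$ and $w=aP-b$. The left-hand side of \eqref{limiteq} is
\[
\partial_tY^\mp-\big(\Gamma(Y^\pm)-PW(Y^\pm)\big)'\mp\tfrac12\big(\Theta(Y^+)-\Theta(Y^-)\big),
\]
where
\begin{align*}
\Gamma(Y^\pm)-PW(Y^\pm)&=(w'-2Pw-aT^2)\pm\big((aT)'-2aPT-wT\big),\\
\tfrac12\big(\Theta(Y^+)-\Theta(Y^-)\big)&=aT(1+P^2+T^2+P')+w(2PT+T').
\end{align*}
Put
\[
I=\frac{\partial_tB}{2B}+w'-2Pw-aT^2=\frac{\partial_tB-(aB'+2bB)'-2a\tau^2}{2B}.
\]
We have $\partial_tT=\partial_t\tau/\sqrt B-T\partial_tB/(2B)$ and
\[
(a\tau)''/\sqrt B=(aT)''-2P(aT)'+(P^2-P')aT.
\]
Substituting, the left-hand side of \eqref{limiteq} becomes
\[
-I'\mp\Big(\frac{\partial_t\tau+(a\tau)''+a\tau}{\sqrt B}-TI\Big).
\]
By \eqref{heat} we have $I=g_1-m$, and the bracket equals $g_2$.
\end{proof}

Up to a common amplitude, $\sqrt B$ plays the role of the fold angle and $\tau$ that of the torsion. For concentric circles and $g=0$, one solution is $m=3$, $\tau=\cos2\theta$, $B=\frac16+\frac1{22}\cos4\theta$.

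For functions of $t\le0$ with values in $H^i$, let $\|z\|_{i,k}=\operatorname{ess\,sup}_t e^{kt}\|z(t)\|_{H^i}$.

\begin{lemma}\label{continuum}
There are $r>0$ and $\kappa\in(0,1]$, depending on the nest, such that to every $g=(g^+,g^-)$ with $\|g\|_{5,0}\le r$ and $\mean{g^++g^-}\equiv0$ one can assign a solution $Y=Y[g]$ of \eqref{limiteq} on $t\le0$ with the following properties.
\begin{enumerate}
\item $\|Y\|_{4,0}+\|\partial_tY\|_{2,0}\le C$ and $\mean{Y^++Y^-}\equiv0$.
\item $\|Y^+(t)-Y^-(t)\|\ge c$ for $t\le t_*$.
\item $Z=Y[g]-Y[\tilde g]$ satisfies $\|Z\|_{4,\kappa}+\|\partial_tZ\|_{2,\kappa}\le C\|g-\tilde g\|_{5,\kappa}$.
\item If $g$ is a trigonometric polynomial in $\theta$ of bounded degree, then $Y$ is smooth in $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g^\pm=-g_1'\mp g_2$ with $\mean{g_1}=0$. We solve \eqref{heat} by a contraction. Let $\mathcal A\tau=-(a\tau)''-a\tau$ and $\mathcal BB=(aB'+2bB)'$.

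For $t\le t_*$ these operators do not depend on $t$. There $\mathcal A$ is self-adjoint for the product $(\tau,\tilde\tau)_a=\oint a\tau\tilde\tau$, and its eigenvalues tend to $+\infty$. Moreover $\mathcal BB=\big((v^2B)'/(\rho v)\big)'$, so $\mathcal B$ is self-adjoint and nonpositive for the weight $p_0^2$. Fix an eigenvalue $\mu>0$ of $\mathcal A$, which may be double, and a unit eigenfunction $\psi_*$. Let $\Pi$, $\Pi_<$, $\Pi_>$ be the spectral projections for the eigenvalues equal to, below and above $\mu$. Choose $\kappa\in(0,1]$ smaller than $\mu$ and than the distance from $\mu$ to the other eigenvalues.

Given a pair $(\tau^\circ,B^\circ)$, bounded in $H^5$ and with $B^\circ$ bounded below, we construct a new pair. Put $F=g_1\tau^\circ+g_2\sqrt{B^\circ}$. For $t\le t_*$ solve
\begin{equation}\label{neutral}
\partial_t\psi=\Pi F-(F,\psi)_a\,\psi,\qquad\psi(t_*)=\psi_*
\end{equation}
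in the eigenspace. The solution remains a unit vector. For $t\le t_*$ set
\[
m_1=(F,\psi)_a,\qquad \hat F=F-m_1\big(\psi+(1-\Pi)\tau^\circ\big),
\]
and for $t>t_*$ set $m_1=0$, $\hat F=F$. We solve $\partial_t\tau-\mathcal A\tau+\mu\tau=\hat F$ in three steps.

First, for $t\le t_*$ we take $\Pi\tau=\psi$, which is consistent by \eqref{neutral}, and
\[
\Pi_<\tau(t)=\int_{-\infty}^te^{(t-s)(\mathcal A-\mu)}\Pi_<\hat F(s)\,ds.
\]

Second, on $[t_*,0]$ the equation is parabolic in the direction of decreasing $t$. For the homogeneous equation, the map $\tau(0)\mapsto\tau(t_*)$ has dense range. Indeed, a function annihilating the range is the initial value of a solution of the adjoint parabolic equation which vanishes at $t=0$. Such a solution is zero, by backward uniqueness for linear parabolic equations with smooth coefficients \cite{lions}. As $\Pi+\Pi_<$ has finite rank, we can choose $\tau(0)$ in a fixed finite-dimensional space of smooth functions, linearly in the data, so that $(\Pi+\Pi_<)\tau(t_*)$ takes the value found in the first step.

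Third, we continue $\Pi_>\tau$ from $t_*$ towards $-\infty$, the direction in which its semigroup decays.

Finally, let $B$ be the bounded solution on $t\le0$ of
\[
\partial_tB-\mathcal BB+2\mu B=2a\tau^2+2(g_1-m_1)B^\circ .
\]
A fixed point of this construction solves \eqref{heat} with $m=\mu+m_1$.

The semigroups used on the half-line decay in $H^5$ at a rate greater than $\kappa$. So all the linear solution operators above are bounded for $\|\cdot\|_{5,0}$ and for $\|\cdot\|_{5,\kappa}$. Since $F$ and $m_1$ are $O(r)$, we get
\[
\|\tau\|_{5,0}\le C_1+O(r),\qquad\|B\|_{5,0}\le C_2+O(r),\qquad B\ge c_2-O(r),
\]
where $C_1,C_2,c_2>0$ do not depend on the given pair. For the lower bound, note that $\oint a\tau^2\ge1$ for $t\le t_*$. The fundamental solution of $\partial_t-\mathcal B+2\mu$ is positive, and it is bounded below for time lags in $[1,2+|t_*|]$. Thus, for small $r$, the construction preserves the set
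\[
\|\tau\|_{5,0}\le2C_1,\qquad\|B\|_{5,0}\le2C_2,\qquad B\ge c_2/2,
\]
which is complete for $\|\cdot\|_{5,\kappa}$.

For two pairs in this set, the difference of the functions $F$ is $O(r)$ times the difference of the pairs. The Lipschitz constant of \eqref{neutral} in $\psi$ is $O(r)\le\kappa/2$. By Gronwall's inequality, the difference of the $\psi$ is then bounded in $\|\cdot\|_{5,\kappa}$ by $C$ times that of the $F$. Hence the construction has Lipschitz constant $O(r)$ for $\|\cdot\|_{5,\kappa}$. By the same estimates it is Lipschitz in $g$.

The fixed point gives $Y$ through Lemma \ref{triangular}. Properties (1) and (3) follow, with the time derivatives read off from \eqref{heat}. Property (2) follows from $\oint a\tau^2\ge1$. Property (4) follows by parabolic bootstrapping, since $\tau(0)$ is smooth.
\end{proof}

\section{Back to the foldlines}\label{back}

To correct $Y$ to an exact solution, we add a large damping term to the discrete equation, which makes it easy to invert. We then cancel the low frequencies of that term by means of the forcing $g$. The device is reminiscent of nudging in data assimilation \cite{nudging}.

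For sequences $\xi=(\xi_j)_{j\le0}$ with $\xi_0=0$, let
\begin{gather*}
\mathcal L\xi_j=D\xi_j-(a_j\xi_j')'+\Lambda\xi_j\qquad(j\le-1),\\
\tn{\xi}_k=|\xi''|_k+\Lambda^{1/2}|\xi'|_k+\Lambda|\xi|_k+|D\xi|_k+[\xi]_k .
\end{gather*}

\begin{lemma}\label{linear}
Let $\Lambda$ be large, depending on the nest, and let $k\in\{0,\kappa\}$. If $|F|_k<\infty$, then $\mathcal L\xi=F$ has a unique solution with $\tn{\xi}_k<\infty$. It satisfies $\tn{\xi}_k\le C|F|_k$, with $C$ independent of $\Lambda$ and of the gaps.
\end{lemma}

\begin{proof}
Fix $n\ge0$ and put $w_j=e^{-4|t_j+n|}$. Suppose first that $\xi$ has finite support. We multiply the $j$-th equation by $h_jw_j(\Lambda\xi_j-\xi_j'')$, integrate and sum. For large $\Lambda$, the terms $-(a_j\xi_j')'+\Lambda\xi_j$ contribute at least
\[
c\sum h_jw_j\big(\|\xi_j''\|^2+\Lambda\|\xi_j'\|^2+\Lambda^2\|\xi_j\|^2\big).
\]
After summation by parts, the term $D\xi$ contributes
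\[
\tfrac12\sum(w_j-w_{j+1})\oint(\Lambda\xi_j\xi_{j+1}+\xi_j'\xi_{j+1}').
\]
Since $|w_j-w_{j+1}|\le Ch_jw_j$ and neighbouring gaps are comparable, this is absorbed for large $\Lambda$. Therefore
\begin{equation}\label{energy}
\sum h_jw_j\big(\|\xi_j''\|^2+\Lambda\|\xi_j'\|^2+\Lambda^2\|\xi_j\|^2\big)\le C\sum h_jw_j\|F_j\|^2\le Ce^{2kn}|F|_k^2 .
\end{equation}

Truncate the system to finitely many indices, with $\xi_j=0$ beyond them. The truncated system is elliptic of index zero, and it is injective by \eqref{energy}, so it is solvable. A weak limit solves the full system and satisfies \eqref{energy}. The same computation proves uniqueness, because the boundary term at $-\infty$ vanishes when $[\xi]_k<\infty$.

Estimate \eqref{energy} bounds the first three terms of $\tn{\xi}_k$, and the equation bounds the fourth. For the last one we use
\[
\|\xi_{j+1}\|_{H^1}^2-\|\xi_{j-1}\|_{H^1}^2=2h_j\oint D\xi_j\,(1-\partial_\theta^2)(\xi_{j+1}+\xi_{j-1}).
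\]
Sum this identity between two indices of equal parity whose times differ by at most $1$, and average over one of them with the weights $h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The slopes.} Let $P_\nu$ be the projection to Fourier modes of order at most $\nu$. Consider the set
\[
\mathcal S=\{\xi:\ \xi_0=0,\ \tn{\xi}_0\le r_1\},\qquad r_1\le1,
\]
which is complete for $\tn{\cdot}_\kappa$. For $\xi\in\mathcal S$ let $\xi^\pm(t)=\xi_j$ when $t_{j-1}\le t<t_{j+1}$ and $(-1)^j=\pm1$, and let $\xi^-(t)=0$ for $t\ge t_0$. Put
\[
g^\pm=\Lambda\big(P_\nu\xi^\pm-\tfrac12\mean{\xi^++\xi^-}\big).
\]
Then $\|g\|_{5,k}\le C\Lambda\nu^5\tn{\xi}_k$. If $C\Lambda\nu^5r_1\le r$, Lemma \ref{continuum} provides $Y=Y[g]$. We set
\[
Y_j=Y^\pm(\cdot,t_j)\quad\text{for }(-1)^j=\pm1,\qquad y=Y+\xi .
\]
This sequence is tame, with a constant $C_0$ that depends only on the nest.

Average \eqref{limiteq} over $[t_{j-1},t_{j+1}]$ and denote the average of $g^\pm$ by $g_j$. Since $Y$ is Lipschitz in $t$ with values in $H^2$, $\mean{Y^++Y^-}=0$, and $(h_{j-1}+h_j)/(2h_j)=1+O(\delta)$, we get
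\[
DY_j-(a_jY_j')'+N_j(Y)+\tfrac\Lambda2\mean{Y_j+Y_{j-1}}=g_j+E_j,\qquad|E|_0\le C\Lambda\delta .
\]
By Lemma \ref{continuum}(3), the map $g\mapsto E$ has Lipschitz constant $C\Lambda\delta$ from $\|\cdot\|_{5,\kappa}$ to $|\cdot|_\kappa$. The definition of $g$ gives
\[
g_j+\tfrac\Lambda2\mean{\xi_j+\xi_{j-1}}=\Lambda P_\nu\xi_j-\frac{\Lambda h_j^2}{h_{j-1}+h_j}\mean{D\xi_j}.
\]
By Lemma \ref{expansion}, equation \eqref{master} for $y$ is therefore equivalent to
\begin{multline}\label{fixed}
\mathcal L\xi_j=\Lambda(1-P_\nu)\xi_j-\big(N_j(Y+\xi)-N_j(Y)\big)\\
+\frac{\Lambda h_j^2}{h_{j-1}+h_j}\mean{D\xi_j}-E_j-\mathcal R_j(Y+\xi,\eps).
\end{multline}

Let $\mathcal T\xi$ be $\mathcal L^{-1}$ applied to the right-hand side. The first term has norm at most $\Lambda\nu^{-2}\tn{\xi}_k$. The second has norm at most $C(|\xi|_k+|\xi'|_k)\le C\Lambda^{-1/2}\tn{\xi}_k$. Its Lipschitz constant in $\xi$, for fixed $Y$, is also $C\Lambda^{-1/2}$, and its Lipschitz constant in $Y$ is $Cr_1$. With Lemmas \ref{expansion}, \ref{continuum} and \ref{linear} we obtain
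\begin{align*}
\tn{\mathcal T\xi}_0&\le C\big(\Lambda^{-1/2}+\Lambda\nu^{-2}\big)r_1+C\beta,\\
\tn{\mathcal T\xi-\mathcal T\tilde\xi}_\kappa&\le C\big(\Lambda^{-1/2}+\Lambda\nu^{-2}+\Lambda\nu^5(r_1+\beta)\big)\tn{\xi-\tilde\xi}_\kappa ,
\end{align*}
where $\beta=\Lambda\delta^{1/2}+\eps_*^2$. We choose $\Lambda$ large, then $\nu$ large, then $r_1$ small, and finally $\delta$ and $\eps_*$ small. Then $\mathcal T$ is a contraction of $\mathcal S$. Its fixed point depends continuously on $\eps\in(0,\eps_*]$ and gives a tame solution of \eqref{master}. Since $y_0=Y_0$ is smooth, all slopes are smooth by Lemma \ref{meaning}.

\emph{The angles.} We show by induction inwards that
\begin{equation}\label{decay}
e^{\ell_j}\le C_3\,\eps\,e^{ct_j},
\end{equation}
with $C_3\geq 1$ depending only on the nest, provided that $\eps\le\eps_0:=\eps_*/C_3$. Assume \eqref{decay} for the indices greater than $j$. By Lemma \ref{meaning}, equations \eqref{crease} and \eqref{strip} then hold from $j$ outwards. The $\eta_i$ are bounded, so $\tan\alpha_i$ is pointwise comparable to $e^{\ell_i}$.

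In the range $t_i\ge t_*-1$ it suffices to use $|\ell_{i+1}-\ell_i|\le Ch_i$. Below $t_*$, the quantity $M_i$ is comparable to $e^{\ell_i}$, and Lemma \ref{monotone} gives
\[
M_{i+1}-M_i\ge c\,h_iM_{i+1}\|\Phi_i\|^2 .
\]
Moreover $\Phi_i-\Phi_{i+1}=\pm a(Y^+-Y^-)(t_i)+O(r_1+\delta)$. For small $r_1$ and $\delta$, Lemma \ref{continuum}(2) then yields $\|\Phi_i\|^2+\|\Phi_{i+1}\|^2\ge c$. Thus $M_i\le(1-ch_i)M_{i+2}$ for all $i\ge j$ with $t_{i+2}\le t_*$. Multiplying these inequalities proves \eqref{decay} for $j$. The lower bound on $\alpha_j$ follows from $|\ell_{i+1}-\ell_i|\le Ch_i$.

\emph{The ridges close up.} Proposition \ref{dictionary} gives a proper fold $f_\eps$ of the universal cover, which we normalize by $G_0(0)=\mathrm{id}$. The data are periodic. By \eqref{chain} there is a single rigid motion $\mathsf M$ with $G_j(\theta+2\pi)=\mathsf M\,G_j(\theta)$ for all $j$. Its angle of rotation is at most $\oint|\omega_j|\,d\theta$, which tends to $0$ as $j\to-\infty$ by \eqref{decay}. So $\mathsf M$ is a translation. It moves a point of the $j$-th ridge by at most the length of $\bg_j$, which also tends to $0$. Hence $\mathsf M$ is the identity, and $f_\eps$ is defined on $\Omega\setminus\{0\}$.

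\emph{The fold is embedded.} Follow the rulings outwards, $\theta_{i+1}=\varphi_i(\theta_i)$. By \eqref{chain},
\[
G_0(\theta_0)=G_j(\theta_j)\,Q_{j+1}(\theta_{j+1})\cdots Q_0(\theta_0).
\]
Two consecutive factors $Q_i,Q_{i+1}$ rotate in opposite senses, about directions that differ by $O(h_i)$. By \eqref{strip}, their angles differ by at most $C\alpha_i|K_i-1|$. So the linear part of their product is within
\[
C\eps\,e^{ct_i}h_i\,(1+\|y_i'\|_\infty)
\]
of the identity. By tameness and the Cauchy--Schwarz inequality, these numbers have sum at most $C\eps$. A possible unpaired factor, and the linear part of $G_0$, are within $C\eps$ of the identity as well.

Therefore $\|df_\eps-df_0\|\le C\eps$ on all strips. Since $\Omega$ is convex, $f_\eps-f_0$ is $C\eps$-Lipschitz. It follows that $f_\eps$ extends to the origin, is injective once $\eps_0$ is small enough, and tends to $f_0$ as $\eps\to0$. For $\eps>0$, the data on each strip depend continuously on $\eps$, and hence so does $f_\eps$. As the maps are uniformly Lipschitz, the family is continuous on $[0,\eps_0]\times\Omega$.
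\end{proof}

\begin{obs}
There is no conflict with \cite[\S7]{alese}, where propagation is destroyed by arbitrarily small changes of the first ridge. We prescribe no ridge. The equation for $B$ is solved from the centre outwards, while all but finitely many modes of $\tau$ are solved from the boundary inwards.
\end{obs}

\section{Why unbounded pleats intersect themselves}\label{outwards}

Let $\bg=p_0e+p_0'u$ be a smooth closed convex curve around the origin, with $\rho_0=p_0+p_0''>0$. We consider the curves $\bg_j=e^{t_j}\bg$, $j\ge0$, where $t_j$ increases to $+\infty$. The pattern asked about in \cite{alese} is $e^{t_j}=1+(j-1)s$.

\begin{theorem}\label{unbounded}
\emph{(i)} Every such pattern has a proper fold.

\emph{(ii)} Assume that $h_j$, $h_{j+1}/h_j$ and $h_j/h_{j+1}$ are bounded, as they are for equal and for geometric spacing. If a proper fold is embedded, then the total curvature of its ridges tends to infinity. In particular, a proper fold whose fold angles stay bounded away from $\pi$ intersects itself.
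\end{theorem}

Part (i) uses the well-known construction of folds by reflecting a cone in planes (see for instance \cite{spirals}). The point is that the cone can always be made to close up.

\begin{proof}[Proof of (i)]
For $0<d<\min p_0$ put
\[
\vartheta(\theta)=\int_0^\theta\frac{p_0}{\sqrt{p_0^2-d^2}},\qquad Z_d=\sqrt{p_0^2-d^2}\;e(\vartheta)+p_0'\,u(\vartheta).
\]
Then $Z_d'=\rho_0u(\vartheta)$ and $|Z_d|^2=|\bg|^2-d^2$. Let $\zeta$ be continuous with $\partial_t\zeta=(-1)^jd\,e^t$ on $(t_j,t_{j+1})$. The map
\[
e^t\bg(\theta)\mapsto e^tZ_d(\theta)+\zeta(t)e_3
\]
preserves the first fundamental form on each strip. It is a proper fold of the universal cover, with $\sin\alpha_j=d/p_0$.

The curve $Z_d$ closes after one period exactly when $\vartheta(2\pi)=2\pi m$ for an integer $m$, and it then winds $m$ times about the origin. As $d$ increases from $0$ to $\min p_0$, the number $\vartheta(2\pi)$ increases continuously from $2\pi$ to $\infty$, because $p_0-\min p_0$ vanishes at least quadratically at a minimum. So every $m\ge2$ occurs, and $m=1$ does not.
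\end{proof}

For (ii) we show that, far out, any fold with bounded $M_j$ resembles one of these.

\begin{lemma}\label{blowdown}
Under the assumptions of \emph{(ii)}, let $f$ be a proper fold for which $M_j$ is bounded, and let $L>0$. Then there are similarities $A_j$ of ratio $e^{-t_j}$ such that, along a subsequence, the maps
\[
F_j(t,\theta)=A_jf(e^{t_j+t}\bg(\theta)),\qquad0\le t\le L,
\]
converge uniformly to $e^tZ_d(\theta)+\zeta(t)e_3$. Here $Z_d$ is closed and $\zeta$ is a real function.
\end{lemma}

\begin{proof}
We use Proposition \ref{dictionary}(ii). Let $O_j(\theta)=G_j(\theta)0$ be the image of the origin. Let $\lambda_je^{t_j}$ be the length of the curve $O_j$, and let $o_j=O_j(0)$. In the parameter $\tilde\theta=\varphi_j(\theta)$, the speed of $O_j$ is
\[
\tan\alpha_{j+1}(\tilde\theta)\,\frac{|\bg_j(\theta)\times\bg_{j+1}(\tilde\theta)|}{\Delta\cdot e(\tilde\theta)}\le C\,e^{t_j}\tan\alpha_{j+1}(\tilde\theta)\,\frac{|\tilde\theta-\theta|}{h_j},
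\]
by \eqref{widths}. Constants may now depend on the fold and on $L$. The Cauchy--Schwarz inequality and Lemma \ref{monotone} give $h_j\lambda_j^2\le C(M_{j+1}-M_j)$. Hence $\sum h_j\lambda_j^2<\infty$. Since $\sum h_j=\infty$ and neighbouring gaps are comparable, $\lambda_{j-1}+\lambda_j\to0$ along a subsequence, to which we restrict. For $x$ on the ruling $\theta$ of any strip $i$ we have $f(x)=O_i(\theta)+df_x(x)$, so
\begin{equation}\label{apex}
|f(x)-o_i-df_x(x)|\le\lambda_ie^{t_i},\qquad\big||f(x)-o_i|-|x|\big|\le\lambda_ie^{t_i}.
\end{equation}

By \eqref{chain}, the points $O_j(\theta)$ and $O_{j-1}(\varphi_{j-1}^{-1}(\theta))$ are at distance $2e^{t_j}p_0\sin\alpha_j$. Put $2d_j=e^{-t_j}|o_j-o_{j-1}|$ and pass to a subsequence with $d_j\to d$. Then $p_0\sin\alpha_j\to d$ uniformly. We have $d>0$ because $M_j\ge M_1>0$. We have $d<\min p_0$ by Fatou's lemma, because $M_j$ is bounded.

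Let $A_j$ send $o_j$ and $o_{j-1}$ to $\pm d_je_3$. The maps $F_j$ are bounded and uniformly Lipschitz, so a subsequence converges uniformly to a map $F$. The curves $F_j(0,\cdot)$ have speed $\rho_0$ and bounded curvature $1/(\rho_0\cos\alpha_j)$. So they converge in $C^1$ to a closed curve $Z$. By \eqref{apex} for the strips $j-1$ and $j$, we have $|Z\mp de_3|=|\bg|$. Thus $Z$ is horizontal, with $|Z|^2=|\bg|^2-d^2$ and $|Z'|=\rho_0$. It follows that $|Z\times Z'|=\rho_0\sqrt{p_0^2-d^2}>0$. These data determine the polar angle of $Z$ up to a sign and a constant. After adjusting $A_j$, we have $Z=Z_d$.

Let $o^j(t)=A_jo_i$ when $t_i\le t_j+t<t_{i+1}$. These functions are bounded on $[0,L]$, and we may assume that they converge weakly to a function $o$. Since $\sum_{i\ge j}h_i\lambda_i^2\to0$, the inequalities \eqref{apex} show that
\[
\partial_tF_j-(F_j-o^j)\qquad\text{and}\qquad|F_j-o^j|^2-e^{2t}|\bg|^2
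\]
tend to $0$ in $L^2(0,L)$, uniformly in $\theta$. The first statement gives $F=e^tZ+X(t)$, with $X(0)=0$ and $\partial_tX=X-o$. In the second, take the difference for two values of $\theta$. This cancels $|o^j|^2$, so we can pass to the weak limit. We find that $Z(\theta)\cdot(X-o)$ does not depend on $\theta$. As $Z$ is not contained in a line, $\partial_tX=X-o$ is vertical.
\end{proof}

\begin{proof}[Proof of (ii)]
The total curvature of the $j$-th ridge is $\oint d\theta/\cos\alpha_j$, which is comparable to $1+M_j$. If it does not tend to infinity, the monotone sequence $M_j$ is bounded. Apply Lemma \ref{blowdown} with a large $L$. The constant $d$ found in its proof does not depend on $L$, so we may assume $e^L\min|Z_d|>\max|Z_d|$. The curve $Z_d$ has winding number $m\ge2$.

For large $j$ in the subsequence, the annulus $F_j$ avoids the vertical axis, and its core winds $m$ times about it. Its two boundary curves are separated by a round cylinder about that axis. By Sard's theorem, we can take the cylinder transversal to the finitely many strips and ridges involved. Its preimage is then a finite union of disjoint simple closed curves. This union separates the two boundary circles of the annulus, so one of the curves is homotopic to the core. Its image is a closed curve on the cylinder with winding number $\pm m$. A simple closed curve on a cylinder has winding number $0$ or $\pm1$. Hence $F_j$, and with it $f$, is not injective.
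\end{proof}

\begin{obs}
For concentric circles, $Z_d$ closes when $\cos\alpha=1/m$. By Lemma \ref{blowdown} and its proof, the fold angles of any proper fold of the unbounded, equally spaced circular pleat have supremum at least $2\pi/3$. The doubly covered cone attains this value. Thus every finite part of a fine pattern folds from the flat state, while the whole pattern has no fold with uniformly small angles.
\end{obs}

\section{Future work}

Theorem \ref{main} is perturbative in two ways. The bound $\delta$ on the gaps is not explicit and depends on the curves, and the fold angles stay below a small constant. We do not determine which coarse convex patterns fold, or how far the motion can be continued. For unbounded patterns, Theorem \ref{unbounded} leaves open whether an embedded fold exists whose ridges have total curvature tending to infinity.

\appendix

\section{Estimating the remainder}

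We prove Lemma \ref{expansion}. Tame sequences form a convex set, so the Lipschitz bound follows from a bound on first variations, which we denote by a dot. Fix $j$. Write $h=h_j$, $\Phi=\Phi_j$, $W=W(y_j)$, and let the indices $i,l$ range over $j-1,j,j+1$. Put
\[
q=1+\sum_i\|y_i\|_{H^2},\qquad V=\sum_i\big(\|\dot y_i\|_{H^2}+q\|\dot y_i\|_{H^1}\big)+q\,|\dot\ell_{j+1}| .
\]
Tameness gives $hq\le C\delta^{1/2}$, $\|y_i'\|\le C$ and $\|y_i'\|_\infty\le Cq$. We write $X=\OO(\gamma)$ if $\|X\|\le C\gamma q$ and $\|\dot X\|\le C\gamma V$. Let $F$ stand for any smooth function of $\theta$, the $y_i$ and the $hy_i'$, with uniformly bounded derivatives. We use three rules.

\begin{enumerate}
\item[(a)] The terms $F$, $Fy_i'$, $Fy_i'y_l'$ and $Fy_i''$ are $\OO(1)$.
\item[(b)] If $X=\OO(\gamma)$, then $FX=\OO(\gamma)$ and $hy_i'X=\OO(\gamma\delta^{1/2})$.
\item[(c)] Let $\chi_s=\theta+sh\Phi$, $0\le s\le1$. If $z'=\OO(1)$, then $z\circ\chi_s^{\pm1}-z=\OO(\delta)$.
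\end{enumerate}

Rules (a) and (b) follow from the bounds above, together with $\|\dot y_i\|_\infty\le C\|\dot y_i\|_{H^1}$ and $hq\|\dot y_i'\|_\infty\le C\delta^{1/2}\|\dot y_i\|_{H^2}$. For (c), the maps $\chi_s$ are uniformly bi-Lipschitz and $O(h)$-close to the identity. So $\|z\circ\chi_s^{\pm1}-z\|\le Ch\|z'\|$, and the variation has norm at most $Ch(\|\dot z'\|+\|z'\|\,\|\dot y_j\|_\infty)$.

By \eqref{defK} we have $y_{j+1}^-\circ\varphi_j=y_j-h\Psi$, where $\Psi=W(1+y_j^2)+O(h)$ is a smooth function of $(\theta,t_j,y_j,h)$. Differentiating in $s$ gives the identities
\begin{align*}
\frac{y_{j+1}\circ\varphi_j-y_{j+1}}h&=\Phi\int_0^1y_{j+1}'\circ\chi_s\,ds,\\
\frac{y_{j+1}^--y_j}h&=-\Psi\circ\varphi_j^{-1}-\int_0^1\frac{\Phi\,y_j'}{1+sh\Phi'}\circ\chi_s^{-1}\,ds .
\end{align*}
By (a), the functions being composed have derivative $\OO(1)$, so (c) removes the compositions. The two right-hand sides are thus $Wy_{j+1}'+\OO(\delta)$ and $-\Theta(y_j)+\OO(\delta)$.

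We use the second identity with $j-1$ in place of $j$. Replacing $h_{j-1}$ by $h$, and $t_{j-1}$ by $t_j$ in the coefficients, costs $\OO(\delta)$. We get
\begin{align*}
\sigma_j&=\tfrac12(y_j+y_{j-1})-\tfrac h2\big[\Theta(y_{j-1})+\OO(\delta)\big],\\
\sigma_{j+1}\circ\varphi_j&=\tfrac12(y_j+y_{j+1})+\tfrac h2\big[W(y_{j+1}'-1-y_j^2)+\OO(\delta)\big].
\end{align*}
Multiplying the second line by $\varphi_j'=1+h\Phi'$ and using (b), we obtain
\begin{multline*}
\frac{\varphi_j'\,\sigma_{j+1}\circ\varphi_j-\sigma_j}{h}=Dy_j+\tfrac12\big[W(y_{j+1}'-1-y_j^2)\\
+W'(y_j+y_{j+1})+\Theta(y_{j-1})\big]+\OO(\delta^{1/2}).
\end{multline*}
The first line also gives $\Lambda J_j=\frac\Lambda2\mean{y_j+y_{j-1}}+\OO(\Lambda\delta)$.

Next, $\log K_j=\log(1+h\Phi')-h\tilde\Psi$, where $\tilde\Psi=y_jW+O(h)$ is a smooth function of $(\theta,t_j,y_j,h)$. Therefore
\[
\frac{(\log K_j)'}h=\frac{\Phi''}{1+h\Phi'}-\tilde\Psi'=\Gamma(y_j)'+\OO(\delta^{1/2}).
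\]
The remaining part of $-U_j'/h$ is
\[
\frac{S_j^2}{1+S_j^2(K_j^2-1)}\Big(\varphi_j'\,(J_{j+1}-\sigma_{j+1}\circ\varphi_j)\,\frac{K_j^2-1}h+K_j^2\,\frac{(\log K_j)'}h\Big).
\]
Here $(K_j^2-1)/h$ has the form $F+Fy_j'$. The functions $\sigma_{j+1}\circ\chi_s$ and $\eta_{j+1}\circ\chi_s$ are bounded. Since $h\|y_i'\|_\infty\le C$, their variations are bounded in $L^\infty$ by $C(\|\dot y_j\|_\infty+\|\dot y_{j+1}\|_\infty)$. Also $S_j\le C\eps_*$, and $\ell\mapsto\min(e^\ell,\eps_*)^2$ is $2\eps_*^2$-Lipschitz. So this part is $\OO(\eps_*^2)$. Adding up, we get the stated expansion with $\mathcal R_j=\OO(\beta)$.

It remains to control $\ell_j$. Since $\mean{\eta_{j+1}}=0$,
\[
\mean{\eta_{j+1}\circ\varphi_j}=h\Big\langle\Phi\int_0^1(J_{j+1}-\sigma_{j+1}\circ\chi_s)\,ds\Big\rangle .
\]
Together with the form of $(K_j^2-1)/h$, this gives $|\ell_j-\ell_{j+1}|\le Ch$ and
\[
|\dot\ell_j|\le(1+C\eps_*^2h)\,|\dot\ell_{j+1}|+Ch\big(\|\dot y_j\|_{H^1}+\|\dot y_{j+1}\|_{H^1}\big).
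\]
If $C\eps_*^2\le\kappa/2$, the discrete Gronwall inequality yields $e^{\kappa t_j}|\dot\ell_j|\le C(|\dot\ell_0|+[\dot y]_\kappa)$. Finally, by tameness the sum of $h_jq^2$ over any unit interval of times is bounded. Summing the bounds $\|\mathcal R_j\|\le C\beta q$ and $\|\dot{\mathcal R}_j\|\le C\beta V$, squared and weighted by $h_j$, proves both estimates of Lemma \ref{expansion}. \qed

\end{document}
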